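\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{{\mathbb R}}

\title{Counting Reidemeister moves for the Hass--Nowik unknots\\
by means of Gauss words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hass and Nowik found unknot diagrams with $7n-1$ crossings whose untangling
takes between $2n^2+3n-2$ and $2n^2+3n$ Reidemeister moves. We give a short
proof based on the Gauss word. It raises the lower bound by one in $S^2$, and
shows that the upper bound is exact in $\R^2$.
\end{abstract}

\section{Introduction}

This note gives a short, self-contained proof of a theorem of Hass and
Nowik~\cite{HN2}: a certain unknot diagram $D_n$ with $7n-1$ crossings can be
untangled by $2n^2+3n$ Reidemeister moves, but not by fewer than $2n^2+3n-2$.
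The proof yields slightly more. At least $2n^2+3n-1$ moves are needed in the
sphere, and exactly $2n^2+3n$ in the plane.

By a knot diagram we mean an oriented closed curve in general position in
$S^2$ or $\R^2$, with a choice of upper strand at each crossing, considered up
to isotopy. Any two diagrams of a knot are related by Reidemeister
moves~\cite{AB,R}, each of which takes place in a disc. An RI move adds or
deletes a kink. An RII move adds or deletes two crossings of opposite sign by
pushing one strand across another. An RIII move flips a triangle formed by a
top, a middle and a bottom strand. Hass and Lagarias~\cite{HL} bounded the
number of moves needed to untangle an unknot diagram by an exponential function
of its number of crossings. Lackenby replaced this by a polynomial~\cite{L1},
and has since done the same for each link type~\cite{L2}.

Lower bounds come from quantities that a single move can change only a little,
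such as those of \cite{H} and \cite{O}. The bound of \cite{HN2} is assembled
from three pieces. The first is an invariant $I_{lk}$, with values in a free
abelian group, built from the links obtained by smoothing crossings. The second
is the list of all possible changes of $I_{lk}$ under a move, which is derived
in \cite{HN1} by examining these links for the various orientations of the
strands. The third is an estimate of word length in the group. Related bounds
for links and for framed knots appear in \cite{HH} and \cite{SY}.

Write $d(D,E)$ for the \emph{Reidemeister distance}, the length of a shortest
sequence of moves from $D$ to $E$. We bound it with one integer $\Phi$, read
off the Gauss word, and one lemma. No links appear, and the oriented types of
RIII moves need not be inspected: a move only inserts, deletes or exchanges
neighbouring letters, and the crude estimate that this gives is already good
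enough.

The underlying idea remains that of Hass and Nowik. The number $\lambda(a)$
below is twice the linking number of the smoothing at $a$
\cite[Section~4]{HN1}, so $\Phi$ is a specialization of $I_{lk}$, though not
the one used in \cite{HN2}. The special role of the crossing between the top
and bottom strands is also their observation, and the untangling sequence is
theirs. What is different here is the direct proof of the lemma and the choice
of weights, which accounts for the gain in $S^2$. Treating positive and
negative crossings unequally in order to sharpen a count has precedents in
\cite{HH} and \cite{HHSY}.

\section{The diagrams}

We write the diagram of \cite[Figure~2]{HN2} as a closed braid on $n+2$
strands, where $n\ge1$. Number the strands from the inside out, let $\sigma_i$
be a positive crossing of strands $i$ and $i+1$, and put
$P=\sigma_n\cdots\sigma_1$ and $Q=\sigma_{n+1}\cdots\sigma_2$. Then $D_n$ is
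the closure of
\begin{equation}\label{braid}
P^{-1}\;\sigma_{n+1}^{2n-1}\;P\;Q\;\sigma_1^{-2n}.
\end{equation}
In Figure~\ref{fig} the five factors are, in order, the left vertical line, the
top twist, the middle vertical line, the right vertical line and the bottom
twist. Let $U$ be the diagram without crossings.

\begin{thm}\label{main}
For every $n\ge1$ the diagram $D_n$, with its $7n-1$ crossings, satisfies
$$2n^2+3n-1\ \le\ d(D_n,U)\ \le\ 2n^2+3n$$
in $S^2$ as well as in $\R^2$. In $\R^2$ the upper bound is an equality.
\end{thm}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85,thick,>=stealth]
\draw[rounded corners=5pt] (0,0)--(-2.2,0)--(-2.2,1.6)--(3,1.6)--(3,-0.6)
 --(-2.7,-0.6)--(-2.7,2.3)--(3.5,2.3)--(3.5,-1.1)--(-3.2,-1.1)--(-3.2,3)
 --(4,3)--(4,-1.6)--(-3.7,-1.6)--(-3.7,4.5)--(0,4.5);
\foreach \x in {-1.5,1.5,2.2}
 {\draw[white,line width=6pt] (\x,1.3)--(\x,3.3);}
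\draw[rounded corners=5pt] (0,4.5)--(2.2,4.5)--(2.2,0)--(0,0);
\draw[rounded corners=5pt] (-1.5,0.5) rectangle (1.5,4);
\draw[fill=white] (-1,3.75) rectangle (1,4.75);
\draw[fill=white] (-1,-0.25) rectangle (1,0.75);
\node at (0,4.25) {$\sigma_{n+1}^{2n-1}$};
\node at (0,0.25) {$\sigma_1^{-2n}$};
\foreach \num/\y in {1/1.85,2/2.55,3/3.25}
 {\node at (-1.2,\y) {\small $l_{\num}$};
  \node at (1.1,\y) {\small $m_{\num}$};
  \node at (2.55,\y) {\small $r_{\num}$};
  \draw[->] (-0.2,\y-0.25)--(0.1,\y-0.25);}
\end{tikzpicture}
\caption{$D_n$, drawn with $n=3$. The top box holds the positive crossings
$t_1,\dots,t_{2n-1}$ and the bottom box the negative crossings
$b_1,\dots,b_{2n}$, numbered in the direction of travel.}
\label{fig}
\end{figure}

A sequence of moves in $\R^2$ is also one in $S^2$. So the two inequalities
need only be shown in $S^2$ and in $\R^2$ respectively.

The \emph{Gauss word} of a diagram $D$ lists the crossings in the order in
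which the curve meets them, so each occurs twice. A crossing $b$ is
\emph{interlaced} with $a$ if it occurs exactly once between the two
occurrences of $a$. Equivalently, cutting the curve at $a$ gives two loops, and
$b$ lies on both. Let $\lambda(a)$ be the sum of the signs of the crossings
interlaced with $a$. Define the \emph{weight} of $a$, and the total weight of
$D$, by
$$
\omega(a)=\begin{cases}
1+|1+\lambda(a)| & \text{if $a$ is positive,}\\
-|\lambda(a)| & \text{if $a$ is negative,}
\end{cases}
\qquad\qquad
\Phi(D)=\sum_a\omega(a).
$$

\begin{lem}\label{step}
A Reidemeister move changes $\Phi$ by at most $2$.
\end{lem}

\begin{proof}
For RI and RII it is enough to consider the moves that add crossings.

RI. The move inserts $aa$ into the word. The crossing $a$ is interlaced with
nothing, so the old weights are unchanged. The new weight is $2$ if $a$ is
positive and $0$ if $a$ is negative.

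RII. The move inserts a positive letter $p$ and a negative letter $q$, side by
side at both of their occurrences. An old crossing is interlaced with both or
with neither, so its weight is unchanged. For the same reason the old crossings
contribute the same integer $k$ to $\lambda(p)$ and to $\lambda(q)$. Hence
$1+\lambda(p)$ and $\lambda(q)$ are $k$ and $k+1$, in some order, and
$\omega(p)+\omega(q)=1\pm1$.

RIII. The move preserves all signs, and on each of the three strands it
exchanges two neighbouring letters. Such an exchange affects only whether those
two letters are interlaced with each other. So $\lambda$ is unchanged at every
crossing outside the triangle, and changes by at most $2$ at each of its three
corners. It remains to see that it is unchanged at two of the corners.

Let $s$ be the top strand or the bottom strand, and let $a$ be the opposite
corner. Perform the move by sliding $s$, with its endpoints fixed. One of the
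two loops at $a$ contains $s$. The other meets the disc of the move in a single
arc $\gamma$, which turns at $a$. The corners interlaced with $a$ are therefore
the points of $s\cap\gamma$. Since $s$ stays above $\gamma$, or stays below it,
their signs add up to the algebraic intersection number of the upper arc with
the lower one. This number depends only on the endpoints of the arcs, so
$\lambda(a)$ is unchanged.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{main}.}
Label the crossings as in Figure~\ref{fig}. The $l_i$ and $b_j$ are negative,
and the $t_j$, $m_i$ and $r_i$ are positive. Put $T=t_1\cdots t_{2n-1}$ and
$B=b_1\cdots b_{2n}$. The top twist exchanges its two strands and the bottom
twist does not. Starting at the foot of the left vertical line, we therefore
read the Gauss word
$$
(l_1\cdots l_n)\ T\ (r_n\cdots r_1)\ B\ (l_1m_1r_1)\cdots(l_nm_nr_n)\
T\ (m_n\cdots m_1)\ B .
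$$
Listing the letters that occur once between the two copies of each letter, we
get
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|c}
$a$ & interlaced with $a$ & $\lambda(a)$ & $\omega(a)$\\ \hline
$l_i$ & $B$, $T$, other $l$'s, $m_k\,(k<i)$, $r_k\,(k\ge i)$
      & $-2n+(2n-1)-(n-1)+n=0$ & $0$\\
$b_j$ & other $b$'s, $T$, all $l$'s, all $r$'s
      & $-(2n-1)+(2n-1)-n+n=0$ & $0$\\
$t_j$ & $B$, other $t$'s, all $l$'s, all $m$'s
      & $-2n+(2n-2)-n+n=-2$ & $2$\\
$m_i$ & $T$, $l_k\,(k>i)$, $r_k\,(k\ge i)$
      & $(2n-1)-(n-i)+(n-i+1)=2n$ & $2n+2$\\
$r_i$ & $B$, $l_k\,(k\le i)$, $m_k\,(k\le i)$
      & $-2n-i+i=-2n$ & $2n$
\end{tabular}
\end{center}
Thus
$$\Phi(D_n)=(2n-1)\cdot2+n(2n+2)+n\cdot2n=2(2n^2+3n-1).$$
Since $\Phi(U)=0$, Lemma~\ref{step} gives the lower bound.

For the upper bound, note that commuting distant generators does not alter a
diagram, and turns $PQ$ into
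$(\sigma_n\sigma_{n+1})\cdots(\sigma_1\sigma_2)$. The relation
$\sigma_{i+1}(\sigma_i\sigma_{i+1})=(\sigma_i\sigma_{i+1})\sigma_i$ is one RIII
move, so $n$ such moves turn $\sigma_{n+1}PQ$ into $PQ\sigma_1$. Hence
$n(2n-1)$ RIII moves take \eqref{braid} to
$$P^{-1}P\,Q\,\sigma_1^{2n-1}\sigma_1^{-2n},$$
and $3n-1$ RII moves reduce this to $\sigma_{n+1}\cdots\sigma_2\sigma_1^{-1}$.
Each generator now occurs once, so $n+1$ RI moves, performed from the inside
out, lead to $U$. All these moves are planar, and there are $2n^2+3n$ of them.
This proves both inequalities, and with them the theorem of \cite{HN2}.

Finally, suppose that $2n^2+3n-1$ moves suffice in $\R^2$. Each of them must
lower $\Phi$ by $2$, so every RI move among them deletes a positive crossing.
The writhe of $D_n$ is $n-1$ and only RI moves change it, so there are exactly
$n-1$ RI moves. But the rotation number of the tangent vector is $\pm(n+2)$ for
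$D_n$ and $\pm1$ for $U$. It is preserved by RII and RIII moves and changed by
$1$ by an RI move, so at least $n+1$ RI moves are needed, a contradiction.
\qed

\medskip
The last paragraph has no counterpart in $S^2$, where we leave open which of
the two values $d(D_n,U)$ takes.

\end{document}
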